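# The Calderón problem for the fractional $p$-Laplacian with a measurable kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Calderón problem for the weighted fractional $p$-Laplace equation for all $n\ge1$, $0<s<1$ and $1<p<\infty$, $p\ne2$. Measurements on an arbitrary exterior open set determine a bounded measurable conductivity and a bounded nonnegative potential. We also treat measurable two-point kernels $K(x,y)$. If one of two kernels has a linear strong uniqueness property, which holds generically and for the standard models, then their full exterior data agree exactly when they differ by a bi-Lipschitz change of variables. This statement is false for $p=2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, let $\Omega_e=\mathbb R^n\setminus\overline\Omega$, and let $W\subset\Omega_e$ be nonempty and open. Fix $0<s<1<p<\infty$ and put
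$$\alpha=n+sp,\qquad \Phi(t)=|t|^{p-2}t .$$
We write $a\asymp1$ if $a$ is bounded above and below by positive constants. A pair $(K,q)$ is *admissible* if $0\le q\in L^\infty(\Omega)$ and
$$K(x,y)=\sigma(x,y)|x-y|^{-\alpha},\qquad \sigma\text{ symmetric and Borel},\quad \sigma\asymp1 .$$
Consider
$$\mathrm{p.v.}\!\int K(x,y)\Phi(U(x)-U(y))\,dy+q\,\Phi(U)=0\ \text{ in }\Omega,\qquad U=f\ \text{ in }\Omega_e .$$
Let $X$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\mathbb R^n)$, and set
$$E(U,V)=\frac12\iint K(x,y)\Phi(U(x)-U(y))(V(x)-V(y))\,dx\,dy+\int_\Omega q\,\Phi(U)V .$$
For $f\in C_c^\infty(\Omega_e)$, the solution $U_f=f+u_f$ is the unique minimizer of $E(U,U)$ on $f+X$. The Dirichlet-to-Neumann map is defined by $\langle\Lambda f,h\rangle=E(U_f,h)$. Two pairs have *the same data on $W$* if $\langle\Lambda_1f,h\rangle=\langle\Lambda_2f,h\rangle$ for all $f,h\in C_c^\infty(W)$.

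### Previous results

For $p=2$, Ghosh, Salo and Uhlmann [GSU] determined $q$ when $\sigma$ is constant, and Lai and Lin [LL] determined semilinear terms and obstacles. Conductivities, meaning $\sigma=\gamma^{1/2}(x)\gamma^{1/2}(y)$, were determined in [CRZ] under regularity assumptions, and by Uhlmann and Zimmermann [UZ] for $\gamma\in L^\infty$. Smooth metrics were determined in [FGK], and together with a potential on closed manifolds in [P]. Stable kernels are studied in [S]. In all of these works the leading operator is linear.

For $p\ne2$ the problem was posed by Kar, Lin and Zimmermann [KLZ]. Under continuity assumptions they recovered the diagonal values $\sigma(x,x)$ for $x$ in the measurement set $W$. This gives global uniqueness for real-analytic conductivities. They left interior uniqueness without analyticity open.

It is now known that $U=(-\Delta)^s_pU=0$ on an open set forces $U=0$; see [Gr] and the references there. That principle does not apply to the difference of two solutions. To my knowledge, [KLZ] remains the best uniqueness result for $p\neq2$.

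### New results

**Theorem A.** *Let $p\ne2$ and $\sigma_j=\gamma_j^{1/2}(x)\gamma_j^{1/2}(y)$, where $\gamma_j\asymp1$ is measurable on $\mathbb R^n$, $j=1,2$.*

*(a) If $(K_1,q_1)$ and $(K_2,q_2)$ have the same data on $W$, then $\gamma_1=\gamma_2$ a.e. in $\mathbb R^n$ and $q_1=q_2$ a.e. in $\Omega$.*

*(b) Let $q_1=q_2=0$, let $W_1,W_2\subset\Omega_e$ be disjoint nonempty open sets, and let $\gamma_1=\gamma_2$ on $W_2$. If $\Lambda_1f=\Lambda_2f$ on $W_2$ for all $f\in C_c^\infty(W_1)$, then $\gamma_1=\gamma_2$ a.e. in $\mathbb R^n$.*

For $p=2$, part (b) fails by the counterexamples of Railo and Zimmermann [RZ].

For general kernels there is a gauge. Solutions vanish outside $\Omega\cup W$, so that region enters only through
$$\kappa(x)=q(x)1_\Omega(x)+\int_{\mathbb R^n\setminus(\Omega\cup W)}K(x,z)\,dz,\qquad x\in\Omega\cup W .$$
Two pairs are *equivalent* if there is a bi-Lipschitz homeomorphism $T$ of $\Omega$, extended by the identity to $W$, such that with $\rho=|\det DT|$,
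$$K_2(x,y)=\rho(x)\rho(y)K_1(Tx,Ty),\qquad \kappa_2(x)=\rho(x)\kappa_1(Tx)\tag{1.1}$$
for a.e. $x,y\in\Omega\cup W$. When $W=\Omega_e$ we have $\kappa=q1_\Omega$.

Define the linear operator
$$Ru(x)=\int_\Omega K(x,y)u(y)\,dy,\qquad x\in W .$$
We say that $K$ has the *strong uniqueness property* if
$$u\in X,\quad Ru=0\text{ a.e. in }W\quad\Longrightarrow\quad u=0.\tag{SU}$$
This condition places no restriction on $K$ in $\Omega\times\Omega$.

**Theorem B.** *Let $p\neq2$, and let two admissible pairs have the same data on $W$.*

*(a) $K_1=K_2$ a.e. in $W\times W$.*

*(b) If $K_1$ and $K_2$ satisfy (SU), the pairs are equivalent.*

*(c) If $W=\Omega_e$ and $K_1$ satisfies (SU), the pairs are equivalent and $T$ is bi-Lipschitz on $\mathbb R^n$. Nothing beyond admissibility is assumed about $K_2$.*

*Conversely, equivalent pairs have the same data on $W$.*

**Proposition C.** *Property (SU) holds in each of the following cases, where $a,b\asymp1$ are measurable.*

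1. *$K=a(x)b(y)|x-y|^{-\alpha}$ on $B\times\Omega$ for some ball $B\subset W$.*
2. *$W\supset\{|x|>r\}$ for some $r$, and $K=a(x)b(y)k(x-y)$ for $|x|>r$ and $y\in\Omega$, with $k$ measurable.*
3. *$K=K_g:=\sqrt{\det g(x)\det g(y)}\int_0^\infty H^g_t(x,y)\,t^{-1-sp/2}dt$, where $H_t^g$ is the heat kernel of a smooth metric $g$ on $\mathbb R^n$ that is Euclidean outside a compact set.*
4. *$\sigma$ lies in a certain dense $G_\delta$ set of admissible coefficients, for the uniform norm. The same holds within the continuous admissible coefficients.*

For example, Theorem B(c) applies to every admissible $\sigma_1$ that is constant outside a compact subset of $\mathbb R^{2n}$.

**Corollary D.** *Let $p\ne2$ and $sp\ne n$. If $(K_{g_1},q_1)$ and $(K_{g_2},q_2)$ have the same data on $W$, then they are equivalent and $g_2=T^*g_1$ a.e. in $\Omega$.*

We also extend the approximation theorem of [GSU] (see also [DSV]) to the nonlinear equation.

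**Theorem E.** *If $1<p<\infty$ and $K$ satisfies (SU), then $\{u_f:f\in C_c^\infty(W)\}$ is dense in $X$.*

Section 7 shows that Theorem B(b) and B(c) fail for $p=2$, and that (SU) cannot be omitted from B(b). I do not know whether it can be omitted from B(c).

### Method

We follow the idea of [LL]. There, higher order linearization and strong uniqueness recover the *solution* before any coefficient is known, and the coefficients are then read from the equation. Higher order linearization goes back to [KLU, FO, LLLS].

Our equation has no useful linearization at zero. We expand instead around a bump function $\chi$ whose support shrinks to a point of $W$. In this limit the $k$-th order term of $\Lambda(\chi+\varepsilon f)$ contains $\binom{p-1}{k}R(u_f^k)$. Section 3 uses this in an equivalent form, with data $c\chi+f$.

For $p\ne2$ we thus observe both $u_f$ and $u_f^2$. Together with (SU), this will show that the correspondence between solutions of the two equations is a homomorphism of algebras, and hence a change of variables. Identifying points by the values of solutions is in the spirit of [LLS].

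## 2. Exterior data as interior sources

The norm $\|u\|=E(u,u)^{1/p}$ is an equivalent norm on $X$. It makes $X$ a closed subspace of an $L^p$ space, so it is smooth and uniformly convex. The map $A:X\to X^*$ given by $\langle Au,w\rangle=E(u,w)$ is continuous, and $Au$ is the unique $\ell\in X^*$ with
$$\|\ell\|_*=\|u\|^{p-1},\qquad\langle\ell,u\rangle=\|u\|^p.\tag{2.1}$$
We regard $L^{p'}(\Omega)$ as a dense subspace of $X^*$.

Let $L_c^\infty(W)$ denote the bounded functions with compact support in $W$. For $f,h\in L^\infty_c(W)$ and $y\in\Omega$, put
$$N_fu(y)=\int_WK(x,y)\big[\Phi(u(y)-f(x))-\Phi(u(y))\big]dx,\qquad R^*h(y)=\int_WK(x,y)h(x)\,dx .$$
For smooth $f$, the equation for $u_f$ is $(A+N_f)u_f=0$. Below, $Q$ denotes a compact subset of $W$. Note that $K\asymp1$ on $Q\times\Omega$.

**Lemma 1.** *The map $A+N_f:X\to X^*$ is a homeomorphism. Moreover, let $f_k\in L_c^\infty(W)$ be supported in $Q$ and let $u,u_k\in X$. If $(A+N_{f_k})u_k-(A+N_{f_k})u\to0$ in $X^*$, then $u_k\to u$ in $X$.*

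*Proof.* Put $\|u\|_Q^p=\|u\|^p-\int_\Omega (R^*1_Q)|u|^p$. Since $\int_{\Omega_e\setminus Q}K(x,y)\,dx\ge c>0$ on $\Omega$, this is an equivalent uniformly convex norm. Let $A_Q$ be its associated operator. For $f$ supported in $Q$,
$$(A+N_f)u=A_Qu+\int_QK(x,\cdot)\Phi(u-f(x))\,dx .$$
This is the derivative of a strictly convex $C^1$ functional that grows like $\|u\|^p$. It is therefore continuous and bijective.

The last term is monotone in $u$. Under the hypothesis of the lemma, it follows that
$$(\|u_k\|_Q^{p-1}-\|u\|_Q^{p-1})(\|u_k\|_Q-\|u\|_Q)\le\langle A_Qu_k-A_Qu,u_k-u\rangle\le o(1)\|u_k-u\|_Q .$$
Hence $u_k$ is bounded, $\|u_k\|_Q\to\|u\|_Q$, and
$$\langle A_Qu,u_k\rangle+\langle A_Qu_k,u\rangle\to2\|u\|_Q^p.$$
Each summand is at most $\|u\|_Q^p+o(1)$, so $\langle A_Qu,u_k\rangle\to\|u\|_Q^p$. Thus $\|u+u_k\|_Q\to2\|u\|_Q$, and uniform convexity gives $u_k\to u$. The case $f_k=f$ gives continuity of the inverse. ∎

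For $f,h\in L_c^\infty(W)$ define
$$u_{f,h}=(A+N_f)^{-1}R^*h,\qquad u_f=u_{f,0}.$$
We say that $u_k\to u$ *boundedly* if $u_k\to u$ in $X$ and $\sup_k\|u_k\|_\infty<\infty$.

**Lemma 2.** *If $f$ is supported in $Q$, then $\|u_f\|_\infty^{p-1}\le C_Q\int|f|^{p-1}$. If the $f_k$ are uniformly bounded, supported in $Q$, and converge to $f$ in measure, then $u_{f_k}\to u_f$ boundedly.*

*Proof.* Test the equation with $w=(u_f-M)_+$, where $M>0$. The contributions of $\Omega\times\Omega$ and of $q$ are nonnegative, so
$$\int_\Omega w(y)\int_{\Omega_e}K(x,y)\Phi(u_f(y)-f(x))\,dx\,dy\le0 .$$
Where $w>0$, the inner integral is at least $cM^{p-1}-C\int|f|^{p-1}$. So $w=0$ as soon as this number is positive. The lower bound is symmetric.

For the second claim, $N_{f_k}u_f\to N_fu_f$ in $L^{p'}$ by dominated convergence, and Lemma 1 applies. ∎

The next lemma shows that tall, thin oscillations in the exterior act as a linear source.

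**Lemma 3.** *Given two admissible pairs and $f,h\in L_c^\infty(W)$, there is one sequence $f_k\in C_c^\infty(W)$ such that $u^j_{f_k}\to u^j_{f,h}$ boundedly for $j=1,2$.*

*Proof.* Let the interior of $Q$ contain the supports of $f$ and $h$. For $0<\theta<1$ and $m\in\mathbb N$, let $Z_{\theta,m}$ be the set where the fractional part of $mx_1$ is less than $\theta$. Then $1_{Z_{\theta,m}}\to\theta$ weak-$*$ in $L^\infty$ as $m\to\infty$. Define
$$f_{\theta,m}=\Phi^{-1}(h/\theta)\ \text{ on }Z_{\theta,m},\qquad f_{\theta,m}=f\ \text{ elsewhere}.$$

Take either pair and let $u=u_{f,h}$. By dominated convergence and the homogeneity of $\Phi$, as $m\to\infty$,
$$N_{f_{\theta,m}}u\to(1-\theta)N_fu+\int_QK(x,\cdot)\Big[\Phi\big(\theta^{\frac1{p-1}}u-\Phi^{-1}(h(x))\big)-\theta\Phi(u)\Big]dx$$
in $L^{p'}(\Omega)$. As $\theta\to0$, the right side tends in $L^{p'}$ to $N_fu-R^*h=-Au$. Also, as $m\to\infty$,
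$$\int|f_{\theta,m}|^{p-1}\to(1-\theta)\int|f|^{p-1}+\int|h| .$$

Choose a diagonal sequence that works for both pairs, and mollify its terms. This gives $f_k\in C_c^\infty(W)$, supported in $Q$, with $\int|f_k|^{p-1}$ bounded and $(A+N_{f_k})u\to0$ in $X^*$. Lemma 1 gives $u_{f_k}\to u$, and Lemma 2 gives the uniform bound. ∎

**Proof of Theorem E.** By reflexivity and Hahn–Banach, (SU) says that $R^*L_c^\infty(W)$ is dense in $X^*$. Lemma 1 then shows that
$$\{u_{f,h}:h\in L_c^\infty(W)\}\ \text{ is dense in }X\text{ for each fixed }f.\tag{2.2}$$
Now apply Lemma 3. ∎

## 3. The data determine the moments of the solution

In Sections 3–5 we assume $p\ne2$, and the two pairs have the same data on $W$. For $c\in\mathbb R$ put
$$\phi_c(t)=\Phi(c-t)-\Phi(c),\qquad\psi_c(t)=\Phi(t-c)-\Phi(t).$$
Let $\mathcal F$ and $\mathcal G$ be the closed linear spans of $\{\phi_c\}$ and $\{\psi_c\}$ in $C(\mathbb R)$, for locally uniform convergence. Rational values of $c$ give the same spaces.

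**Lemma 4.** *If $p$ is not an even integer, then $\mathcal F=\{\phi:\phi(0)=0\}$ and $\mathcal G=C(\mathbb R)$. If $p$ is even, then $\mathcal F=\operatorname{span}(t,\dots,t^{p-1})$ and $\mathcal G=\operatorname{span}(1,\dots,t^{p-2})$. In particular, for $p\ne2$,*
$$t,\ t\psi_c(t)\in\mathcal F,\qquad t,\ t^2\in\mathcal G .$$

*Proof.* For even $p$, expand in powers of $c$.

Otherwise $\Phi$ is not a polynomial. Its Fourier transform is odd and homogeneous, so away from $0$ it equals $C\operatorname{sgn}(\xi)|\xi|^{-p}$ with $C\neq0$. If $\mu$ is a compactly supported measure and $\Phi*\mu$ is constant, it follows that $\hat\mu=0$ away from $0$, and so $\mu=0$.

Apply this to $\mu$ when $\mu$ annihilates all $\psi_c$, and to $\mu-\mu(\mathbb R)\delta_0$ when $\mu$ annihilates all $\phi_c$. Hahn–Banach finishes the proof. ∎

**Proposition 5.** *We have $K_1=K_2$ a.e. in $W\times W$. For all $f,h\in L_c^\infty(W)$ and $\phi\in\mathcal F$,*
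$$R_1\phi(u^1_{f,h})=R_2\phi(u^2_{f,h})\quad\text{a.e. in }W.\tag{3.1}$$

*Proof.* All balls in this proof have rational centre and radius, so only countably many null sets are discarded at each step.

*Step 1: probing at a point.* Let $f\in C_c^\infty(W)$ and $c\in\mathbb Q$. Take a ball $B$ with $2B\Subset W\setminus\operatorname{supp}f$. Take $\chi\in C_c^\infty(2B)$ with $0\le\chi\le1$ and $\chi=1$ on $B$.

If $F=f+c\chi$ or $F=c\chi$, then $U_F^j=c$ on $B$. Testing with $C_c^\infty(B)$ gives
$$\Lambda_jF(x)=\int K_j(x,y)\Phi(c-U^j_F(y))\,dy\quad\text{for a.e. }x\in B .$$
Subtracting the two formulas shows that, for a.e. $x\in B$,
$$\int_WK_j(x,y)\phi_c(f(y))\,dy+R_j\big[\Phi(c-u^j_{f+c\chi})-\Phi(c-u^j_{c\chi})\big](x)$$
does not depend on $j$.

Let $B$ shrink to $x$. By Lemma 2, $u^j_{f+c\chi}\to u_f^j$ and $u^j_{c\chi}\to0$ boundedly. Taking linear combinations in $c$ and limits, we obtain, for every $\phi\in\mathcal F$,
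$$\int_W(K_1-K_2)(x,y)\phi(f(y))\,dy+R_1\phi(u_f^1)(x)-R_2\phi(u_f^2)(x)=0\tag{3.2}$$
for a.e. $x\in W\setminus\operatorname{supp}f$. By mollification and Lemma 2, this holds for all $f\in L_c^\infty(W)$.

*Step 2: data that do not penetrate $\Omega$.* Fix a ball $B\Subset W$. Let $f_m$ equal $2^{1/(p-1)}$ on $B\cap Z_{1/3,m}$, equal $-1$ on the rest of $B$, and vanish elsewhere. In the weak-$*$ sense,
$$\Phi(f_m)\to0,\qquad f_m\to\tfrac13\big(2^{1/(p-1)}-2\big)1_B .$$
The first limit gives $N^j_{f_m}0\to0$ in $L^{p'}$, so $u^j_{f_m}\to0$ by Lemma 1. The second limit is nonzero because $p\ne2$.

Thus (3.2) with $\phi(t)=t$ gives $\int_B(K_1-K_2)(x,y)\,dy=0$ for a.e. $x\in W\setminus\overline B$. By Lebesgue differentiation, $K_1=K_2$ a.e. in $W\times W$.

*Step 3.* The integral in (3.2) now vanishes. Apply (3.2) to $f1_{W\setminus B}$ and let $B$ shrink to $x$. By Lemma 2, $R_1\phi(u^1_f)=R_2\phi(u_f^2)$ a.e. in all of $W$. Lemma 3 then gives (3.1). ∎

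This proves Theorem B(a).

## 4. The change of variables

Assume now that $K_1$ satisfies (SU).

**Proposition 6.** *There are a Borel map $T:\Omega\to\Omega$ and a function $\rho\asymp1$ with the following properties. For $u\in X$ we have $u\circ T\in X$ and $\|u\circ T\|_2=\|u\|_1$. For all Borel $b\ge0$,*
$$\int_\Omega\rho\,(b\circ T)=\int_\Omega b.\tag{4.1}$$
*For a.e. $(x,y)\in W\times\Omega$,*
$$K_2(x,y)=\rho(y)K_1(x,Ty).\tag{4.2}$$
*For a.e. $y\in\Omega$, simultaneously for all Borel $b\ge0$,*
$$\int_\Omega K_2(y,y')\,b(Ty')\,dy'=\rho(y)\int_\Omega K_1(Ty,z)\,b(z)\,dz.\tag{4.3}$$

*Proof.* Fix a ball $W_0\Subset W$ and put $m_j=R_j^*1_{W_0}\asymp1$.

*Step 1: an isometry.* Let $v_j=u^j_{0,h}$, so that $A_jv_j=R_j^*h$. By (2.1),
$$\|R_j^*h\|_{j,*}^{p'}=\|v_j\|_j^p=\int_Wh\,R_jv_j .$$
By (3.1) this does not depend on $j$. The range of $R_1^*$ is dense, so $R_1^*h\mapsto R_2^*h$ extends to a linear isometry
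$$J:(X^*,\|\cdot\|_{1,*})\to(X^*,\|\cdot\|_{2,*}),\qquad Jm_1=m_2 .$$

Define $S=A_2^{-1}JA_1:X\to X$. This map is continuous, satisfies $\|Su\|_2=\|u\|_1$, and sends $u^1_{0,h}$ to $u^2_{0,h}$. It is not yet known to be linear.

Integrating (3.1) over $W_0$ and using (2.2), we get
$$\int_\Omega m_2\,\phi(Su)=\int_\Omega m_1\,\phi(u)\tag{4.4}$$
for all $u\in X$ and all $\phi\in\mathcal F$ with $|\phi(t)|\le C(1+|t|^p)$.

*Step 2: $J$ respects the nonlinearity.* Take $f=c1_{W_0}$, and now let $v_j=u^j_{f,h}$. Then
$$A_jv_j+m_j\psi_c(v_j)=R_j^*h,\tag{4.5}$$
and therefore
$$\|v_j\|_j^p=\int_Wh\,R_jv_j-\int_{W_0}R_j\big(v_j\psi_c(v_j)\big).$$
By (3.1) and Lemma 4, $\|v_1\|_1=\|v_2\|_2$.

Also $R_1v_1=R_2v_2$. By density this gives $\langle J\ell,v_2\rangle=\langle\ell,v_1\rangle$ for all $\ell\in X^*$. Taking $\ell=A_1v_1$, we find
$$\langle JA_1v_1,v_2\rangle=\|v_2\|_2^p,\qquad\|JA_1v_1\|_{2,*}=\|v_2\|_2^{p-1}.$$
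By (2.1), $JA_1v_1=A_2v_2$, that is, $v_2=Sv_1$.

Apply $J$ to (4.5) with $j=1$, and subtract (4.5) with $j=2$. As $h$ varies, $v_1$ ranges over a dense set by (2.2). Hence
$$J\big(m_1\psi_c(u)\big)=m_2\psi_c(Su)\qquad(u\in X,\ c\in\mathbb R).\tag{4.6}$$

We claim that
$$J(m_1u)=m_2\,Su,\qquad J(m_1u^2)=m_2\,(Su)^2\qquad(u\in X\cap L^\infty).\tag{4.7}$$
For even $p$, the functions $t$ and $t^2$ are finite linear combinations of the $\psi_c$, so (4.7) follows from (4.6). For other $p$, (4.4) with $\phi(t)=(|t|-\|u\|_\infty)_+$ shows that $Su$ is bounded. Then (4.6) extends from the $\psi_c$ to all of $\mathcal G$, which proves the claim.

*Step 3: $S$ is a composition operator.* By (4.7), $S$ is linear on the algebra $X\cap L^\infty$, and $S(u^2)=(Su)^2$ there. Applying (4.4) to $u^2$ with $\phi(t)=t$ gives
$$\int m_2(Su)^2=\int m_1u^2.$$
So this restriction of $S$ extends to a linear isometry $\tilde S:L^2(m_1dy)\to L^2(m_2dy)$.

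Every $u\in L^\infty(\Omega)$ is an a.e. limit of a uniformly bounded sequence in $C_c^\infty(\Omega)$. Hence $\tilde S(u^2)=(\tilde Su)^2$, and by polarization $\tilde S$ is multiplicative on $L^\infty$. It follows that $\int m_2(\tilde Su)^{2k}=\int m_1u^{2k}$ for all $k\geq1$, so $\|\tilde Su\|_\infty=\|u\|_\infty$.

The same approximation now gives $J(m_1u)=m_2\tilde Su$ for all $u\in L^\infty$. Since $Jm_1=m_2$, we get $\tilde S1=1$.

Put $T=(\tilde Sy_1,\dots,\tilde Sy_n)$, where the $y_i$ are the coordinate functions. For every polynomial $P$ we have $\tilde SP=P\circ T$, and
$$\int m_2\,(P\circ T)=(\tilde SP,\tilde S1)_{L^2(m_2dy)}=\int m_1P .$$
By the Weierstrass theorem, $T$ pushes $m_2\,dy$ forward to $m_1\,dy$. After a change on a null set, $T$ is a Borel map into $\Omega$.

Composition with $T$ is an $L^2$ isometry that agrees with $\tilde S$ on polynomials, so it equals $\tilde S$. By continuity, $Su=u\circ T$ for all $u\in X$. With $\rho=m_2/(m_1\circ T)$ we obtain (4.1) and
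$$Jb=\rho\,(b\circ T)\qquad(b\in L^\infty(\Omega)).\tag{4.8}$$
Taking $b=R_1^*h$ for arbitrary $h$ gives (4.2).

*Step 4: the interior kernel.* If $u,w\in X$ and $uw=0$ a.e., the definition of $E$ gives the absolutely convergent formula
$$\langle Au,w\rangle=-\iint K(y,y')\,w(y)\,\Phi(u(y'))\,dy\,dy'.\tag{4.9}$$

Let $u,\zeta,\eta\in C_c^\infty(\Omega)$, where $u$ and $\zeta$ have disjoint supports. Put $w=\eta\cdot(\zeta\circ T)\in X$. Let $J^*:X\to X$ be the adjoint of $J$. By (4.8), $\int b\,J^*w=\int\rho\,(b\circ T)\,w$ for all bounded $b$. In particular $J^*w$ vanishes outside $\operatorname{supp}\zeta$.

So (4.9) applies to both sides of the identity $\langle A_2(u\circ T),w\rangle=\langle A_1u,J^*w\rangle$. It gives
$$\int w(y)\int K_2(y,y')\Phi(u(Ty'))\,dy'dy=\int\rho(y)w(y)\int K_1(Ty,z)\Phi(u(z))\,dz\,dy .$$
Since $\eta$ is arbitrary, (4.3) holds with $b=\Phi(u)$ for a.e. $y$ such that $\zeta(Ty)\ne0$.

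Let $\zeta$ run through bump functions of rational balls. Let $u$ run through sequences that increase to the indicators of rational open boxes. This is a countable family. For a.e. $y$, the two sides of (4.3) are therefore measures that agree, and are finite, on every rational box with closure in $\Omega\setminus\{Ty\}$. So they agree on $\Omega\setminus\{Ty\}$. By (4.1), neither charges the point $Ty$. ∎

## 5. Proof of Theorem B

**Lemma 7.** *Let $D=\Omega$ or $D=\mathbb R^n$. Suppose that $T:D\to D$ and $\rho\asymp1$ satisfy (4.1) and (4.3) with $D$ in place of $\Omega$. Then $T$ agrees a.e. with a Lipschitz map. If $D=\mathbb R^n$ and $T$ is the identity outside a bounded set, this map is a bi-Lipschitz homeomorphism.*

*Proof.* Call $y$ *good* if (4.3) holds at $y$. For good $y$, let $b$ be the indicator of $\{z:|z-Ty|>Mr\}$. The bounds on the kernels give
$$\big|\{y'\in D\cap B(y,2r):|Ty'-Ty|>Mr\}\big|\le Cr^\alpha(Mr)^{-sp}=CM^{-sp}r^n .$$
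Let $y_1,y_2$ be good points and let $r=|y_1-y_2|$. The set $D\cap B(y_1,r)$ has measure at least $cr^n$ and lies in both balls $B(y_i,2r)$. For a fixed large $M$, it therefore contains a point $y'$ with $|Ty'-Ty_i|\le Mr$ for $i=1,2$. Thus $|Ty_1-Ty_2|\le2M|y_1-y_2|$. We replace $T$ by its Lipschitz representative.

Now let $D=\mathbb R^n$. For $z\in\mathbb R^n$ and $\varepsilon>0$, the set $F=T^{-1}B(z,\varepsilon)$ satisfies $0<|F|\le C\varepsilon^n$ by (4.1). For good $y$, (4.3) with $b=1_{B(z,\varepsilon)}$ gives
$$c\,\varepsilon^n(|Ty-z|+\varepsilon)^{-\alpha}\le C\varepsilon^n\operatorname{dist}(y,F)^{-\alpha}.$$
Let $\varepsilon\to0$, and use compactness and the density of good points. We find that $T^{-1}(z)$ is nonempty and that
$$\operatorname{dist}(y,T^{-1}(z))\le C|Ty-z|\qquad\text{for all }y,z.\tag{5.1}$$
So $T$ is open and surjective.

Its fibres are finite. Indeed, if $N$ distinct points are mapped to $z$, the Lipschitz bound gives $|F|\ge cN\varepsilon^n$ for small $\varepsilon$.

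If $n=1$, a continuous open map is strictly monotone. If $n\ge2$, we use the Černavskii–Väisälä theorem: a continuous, open, discrete map from a domain of $\mathbb R^n$ into $\mathbb R^n$ has local index everywhere $\ge1$ or everywhere $\le-1$ ([V]; see [Ri, §I.4]). Our map has degree one, because it is the identity outside a bounded set. So the local indices over each fibre sum to one, and each fibre is a single point. By (5.1), $T^{-1}$ is Lipschitz. ∎

**$T$ is bi-Lipschitz in case (b).** Interchanging the two pairs replaces $J$ by $J^{-1}$ and $S$ by $S^{-1}$. It therefore gives a map $T'$ with $T\circ T'=T'\circ T=\mathrm{id}$ a.e. By Lemma 7, $T$ and $T'$ extend to mutually inverse Lipschitz maps of $\overline\Omega$. By invariance of domain they preserve $\Omega$.

**$T$ is bi-Lipschitz in case (c).** Put $T=\mathrm{id}$ and $\rho=1$ outside $\Omega$. Then (4.1) holds on $\mathbb R^n$. So does (4.3): for $y\in\Omega$ this follows from (4.2) and (4.3), and for $y\in\Omega_e$ it follows from (4.1), (4.2) and Theorem B(a). By Lemma 7, $T$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$. It fixes $\mathbb R^n\setminus\Omega$ pointwise, so it preserves $\Omega$.

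**Conclusion in both cases.** By (4.1), $\rho=|\det DT|$. The first identity in (1.1) follows from (4.2), (4.3) and Theorem B(a).

For functions that vanish outside $\Omega\cup W$,
$$E(U,V)=\frac12\iint_{(\Omega\cup W)^2}K\,\Phi(U(x)-U(y))(V(x)-V(y))+\int_{\Omega\cup W}\kappa\,\Phi(U)V.\tag{5.2}$$
So for $U=f+u$ with $f\in C_c^\infty(W)$ and $u\in X$,
$$E_2(U\circ T,U\circ T)-E_1(U,U)=\int_{\Omega\cup W}\big(\kappa_2-\rho\,\kappa_1\circ T\big)\,|U\circ T|^p .$$
When $f=0$ the left side vanishes, by Proposition 6. Hence $\kappa_2=\rho\,\kappa_1\circ T$ in $\Omega$.

Composition with $T$ permutes the compactly supported Lipschitz functions on $\Omega$, and these are dense in $X$. Thus the isometry $S$ maps $X$ onto $X$. Minimizing over $u$ now gives
$$0=\langle\Lambda_2f,f\rangle-\langle\Lambda_1f,f\rangle=\int_W(\kappa_2-\kappa_1)|f|^p .$$
So $\kappa_1=\kappa_2$ in $W$, and the pairs are equivalent.

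**The converse.** If (1.1) holds, then (5.2) and the same density argument show that composition with $T$ is a bijection of $X$. They also show that $E_2(U\circ T,V\circ T)=E_1(U,V)$ for $U,V\in X+C_c^\infty(W)$. Hence $U_f^2=U_f^1\circ T$, and the data agree. ∎

## 6. Strong uniqueness and the remaining proofs

The following lemma goes back to M. Riesz [R].

**Lemma 8.** *Let $\mu$ be a real Radon measure with $\int(1+|y|)^{-\alpha}d|\mu|<\infty$. Suppose that $\mu=0$ on an open ball $B$ and that $\int|x-y|^{-\alpha}d\mu(y)=0$ for $x\in B$. Then $\mu=0$.*

*Proof.* We have $\Delta|x|^{-\lambda}=\lambda(\lambda+2-n)|x|^{-\lambda-2}$ and $\alpha>n$. Hence $\int|x-y|^{-\alpha-2k}d\mu(y)=0$ for all $k\ge0$ and $x\in B$.

For fixed $x\in B$, the variable $|x-y|^{-2}$ is bounded on $\operatorname{supp}\mu$. Approximate $|x-y|^\alpha e^{-|x-y|^2}$ uniformly by polynomials in this variable. This gives $\mu*e^{-|\cdot|^2}=0$ on $B$, and hence everywhere by analyticity. Now take Fourier transforms. ∎

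### Proof of Proposition C

(1) Apply Lemma 8 to $bu\,dy$.

(2) For large $|z|$, $k(z)$ is comparable to $|z|^{-\alpha}$. After enlarging $r$, we may set $k=0$ on a large ball, so that $0\le k\in L^1$.

Suppose that $Ru=0$ and $v=bu\ne0$. Then $v$ and $k*v$ have compact support. Choose $\xi\ne0$ with $\hat v(\xi)\ne0$. The function $t\mapsto\hat k(t\xi)$ is continuous and is a quotient of entire functions, so it is analytic near $0$. Since $k\ge0$, this forces $\int(z\cdot\xi)^{2m}k(z)\,dz<\infty$ for all $m$. That contradicts the lower bound on $k$.

(3) The Gaussian bounds of Aronson [A] show that $K_g$ is admissible. We use the moment argument of [GU]. Suppose that $Ru=0$. For a ball $B\Subset W$ and $\eta\in C_c^\infty(B)$, put $F(t)=(e^{t\Delta_g}u,\eta)_g$. Then
$$F^{(k)}(t)=(e^{t\Delta_g}u,\Delta_g^k\eta)_g=O_k(t^{-n/2}e^{-c/t}),\qquad\int_0^\infty F^{(k)}(t)\,t^{-1-sp/2}dt=0 .$$
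Integrate by parts and put $\tau=1/t$. All moments of the exponentially decaying function $F(1/\tau)\tau^{sp/2-1}$ vanish, so $F=0$. Thus $e^{t\Delta_g}u=0$ on $B\times(0,\infty)$. By unique continuation for the heat equation it vanishes everywhere, and so $u=0$.

(4) The admissible coefficients form an open subset of a Banach space, so Baire's theorem applies. Fix a ball $B\Subset W$. The set
$$C_N=\{u\in X:\|u\|_{L^p}=1,\ \|u\|_{W^{s,p}}\le N\}$$
is compact in $L^p$. Hence the set $O_N$ of those $\sigma$ for which $Ru|_B\ne0$ for all $u\in C_N$ is open. It suffices to show that $O_N$ is dense.

Choose $\zeta_1,\dots,\zeta_M\in C_c^\infty(\Omega)$ with $\max_i|\int u\zeta_i|\ge1$ on $C_N$. Choose nonzero $\chi_i\in C_c^\infty(B)$ with disjoint supports, and put $e_i=\chi_i\cos(\lambda x_1)$. Add
$$\varepsilon\sum_i(e_i\otimes\zeta_i+\zeta_i\otimes e_i)$$
to $K$. This changes $\sigma$ by a continuous function of size $O(\varepsilon)$, uniformly in $\lambda$. The new operator $R'$ satisfies
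$$\int e_i\,R'u=\int e_i\,Ru+\varepsilon\|e_i\|_{L^2}^2\int u\zeta_i .$$
As $\lambda\to\infty$, the first term tends to $0$ uniformly on $C_N$, while $\|e_i\|_{L^2}^2\to\frac12\|\chi_i\|_{L^2}^2$. So the new coefficient lies in $O_N$ for large $\lambda$. ∎

### Proof of Theorem A

Write $a_j=\gamma_j^{1/2}$. Both kernels satisfy (SU), by Proposition C(1).

(a) Theorem B(a) gives $a_1=a_2$ on $W$. Theorem B(b) gives, for a.e. $y\in\Omega$,
$$a_2(y)|x-y|^{-\alpha}=\rho(y)a_1(Ty)|x-Ty|^{-\alpha}\qquad(x\in W).$$
So the polynomials $|x-y|^2$ and $|x-Ty|^2$ in $x$ are proportional, which forces $Ty=y$. Hence $\rho=1$ and $a_1=a_2$ in $\Omega$.

The equality $\kappa_1=\kappa_2$ on $W$ now says that $\int(a_1-a_2)(z)|x-z|^{-\alpha}dz=0$ for $x\in W$. By Lemma 8, $a_1=a_2$ in $\mathbb R^n$. Finally, $\kappa_1=\kappa_2$ in $\Omega$ gives $q_1=q_2$.

(b) For $f\in C_c^\infty(W_1)$ and a.e. $x\in W_2$,
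$$\Lambda_jf(x)=-a_j(x)\int a_j(y)\Phi(U^j_f(y))|x-y|^{-\alpha}dy .$$
Lemma 8 gives $a_1\Phi(U_f^1)=a_2\Phi(U_f^2)$ in $\mathbb R^n$. In particular $a_1=a_2$ on $W_1$.

Now use Section 2 with $W=W_1$, and put $\beta=(a_1/a_2)^{1/(p-1)}$. Lemma 3 gives $u^2_{f,h}=\beta u^1_{f,h}$ for all $f,h\in L_c^\infty(W_1)$.

We have $R_j^*h=a_j\,Ih$, where $Ih(y)=\int a_1(x)h(x)|x-y|^{-\alpha}dx$. By Lemma 8 and Hahn–Banach, the range of $I$ is dense in $L^{p'}(\Omega)$. The case $f=0$ therefore yields
$$A_2^{-1}(a_2G)=\beta\,A_1^{-1}(a_1G)\qquad(G\in L^{p'}(\Omega)).\tag{6.1}$$

Next take $f=c1_{W_0}$ for a ball $W_0\Subset W_1$, and let $v_j=u^j_{f,h}$. Then $A_jv_j=a_jG_j$, where
$$G_j=Ih-(I1_{W_0})\,\psi_c(v_j).$$
Since $v_2=\beta v_1$, (6.1) gives $G_1=G_2$. Thus $\psi_c(\beta v_1)=\psi_c(v_1)$.

By (2.2) we may let $v_1\to1$ in $L^p(\Omega)$. So for a.e. $y\in\Omega$ we have $\psi_c(\beta(y))=\psi_c(1)$ for all rational $c$. As $t\in\mathcal G$, it follows that $\beta=1$ in $\Omega$.

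Now (6.1) and density give $A_1=A_2$. Comparing $\|u\|_1^p$ with $\|u\|_2^p$, we get
$$\int_{\Omega_e}(a_1-a_2)(x)|x-y|^{-\alpha}dx=0\qquad(y\in\Omega).$$
Lemma 8 finishes the proof. ∎

### Proof of Corollary D

The pairs are equivalent by Theorem B(b) and Proposition C(3). The kernels are continuous off the diagonal. So (4.2) shows that $\rho$ has a continuous representative, and the first identity in (1.1) holds at all pairs of distinct points of $\Omega$.

The short-time asymptotics of the heat kernel give
$$K_g(y,y+z)=(c_{n,s,p}+o(1))\det g(y)\,|z|_{g(y)}^{-\alpha}\qquad(z\to0).$$
Put $\tilde g=T^*g_1$. At a.e. point where $T$ is differentiable, (1.1) then gives
$$\det g_2\,|z|_{g_2}^{-\alpha}=\det\tilde g\,|z|_{\tilde g}^{-\alpha}\qquad\text{for all }z\neq0.$$
Hence $g_2=\lambda^2\tilde g$ for some $\lambda>0$ with $\lambda^{n-sp}=1$. Since $sp\ne n$, we get $\lambda=1$. ∎

## 7. Sharpness

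In both examples $q_1=q_2=0$.

**Theorem B(b) and B(c) fail for $p=2$.** Let $W=\Omega_e$ and $K_1=|x-y|^{-\alpha}$, and write $E_1(U,V)=\int V\,LU$. Take nonzero $\eta,\zeta\in C_c^\infty(\Omega)$ with disjoint supports and $\int\zeta=0$. Put
$$K_2=K_1-\varepsilon(\zeta\otimes L\eta+L\eta\otimes\zeta)-\varepsilon^2E_1(\eta,\eta)\,\zeta\otimes\zeta .$$
Since $|L\eta(x)|\le C(1+|x|)^{-\alpha}$, this kernel is admissible for small $\varepsilon>0$. Since $\int\zeta=\int L\eta=0$, expanding the square gives
$$E_2(U,U)=E_1(SU,SU),\qquad SU=U+\varepsilon\eta\int\zeta U .$$
The map $S$ is a bijection of each set $f+X$, so the data agree on $\Omega_e$. Both kernels satisfy (SU), because $R_2=R_1S$.

If the pairs were equivalent, (1.1) and Lemma 8 would give
$$\delta_y+\varepsilon\zeta(y)\eta(z)\,dz=\rho(y)\delta_{Ty}$$
for a.e. $y\in\Omega$. This is false wherever $\zeta(y)\ne0$.

So the exterior data determine the kernel $|x-y|^{-n-sp}$ among all admissible kernels, up to a change of variables, if and only if $p\ne2$.

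**Property (SU) cannot be omitted from Theorem B(b).** Let $\Omega$ be the unit ball and let $W\Subset\Omega_e$ be a ball. Let $K_1=1$ when one variable lies in $\Omega$ and the other in $W\cup(-W)$, and let $K_1=|x-y|^{-\alpha}$ otherwise. Then $A_1+N^1_f$ commutes with the reflection $y\mapsto-y$, so every $u_f^1$ is even.

Take a nonzero odd $\eta\in C_c^\infty(\Omega)$ and put $K_2=K_1+\varepsilon\,\eta\otimes\eta$ with $\varepsilon>0$ small. Then $A_2u=A_1u$ for even $u$. So the solutions agree, and so do the data on $W$.

An equivalence would have $\rho=1$ and
$$|Ty-Ty'|^{-\alpha}=|y-y'|^{-\alpha}+\varepsilon\eta(y)\eta(y').$$
Then $|Ty-Ty'|/|y-y'|\to1$ uniformly as $|y-y'|\to0$, so $T$ and $T^{-1}$ preserve lengths of curves. Since $\Omega$ is convex, $T$ would be an isometry. This forces $\eta=0$, a contradiction.

## References

[A] D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, *Bull. Amer. Math. Soc.* 73 (1967).

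[CRZ] G. Covi, J. Railo, P. Zimmermann, The global inverse fractional conductivity problem, arXiv:2204.04325.

[DSV] S. Dipierro, O. Savin, E. Valdinoci, All functions are locally $s$-harmonic up to a small error, *J. Eur. Math. Soc.* 19 (2017).

[FGK] A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. Rüland, J. Sjöstrand, G. Uhlmann, Fractional anisotropic Calderón problem with external data, arXiv:2502.00710.

[FO] A. Feizmohammadi, L. Oksanen, An inverse problem for a semi-linear elliptic equation in Riemannian geometries, *J. Differential Equations* 269 (2020).

[Gr] F. Grube, A strong-type unique continuation principle for the fractional $p$-Laplacian, arXiv:2604.18571.

[GSU] T. Ghosh, M. Salo, G. Uhlmann, The Calderón problem for the fractional Schrödinger equation, *Anal. PDE* 13 (2020).

[GU] T. Ghosh, G. Uhlmann, The Calderón problem for nonlocal operators, arXiv:2110.09265.

[KLU] Y. Kurylev, M. Lassas, G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, *Invent. Math.* 212 (2018).

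[KLZ] M. Kar, Y.-H. Lin, P. Zimmermann, Determining coefficients for a fractional $p$-Laplace equation from exterior measurements, *J. Differential Equations* 406 (2024), 338–365.

[LL] R.-Y. Lai, Y.-H. Lin, Inverse problems for fractional semilinear elliptic equations, arXiv:2004.00549.

[LLLS] M. Lassas, T. Liimatainen, Y.-H. Lin, M. Salo, Inverse problems for elliptic equations with power type nonlinearities, arXiv:1903.12562.

[LLS] M. Lassas, T. Liimatainen, M. Salo, The Poisson embedding approach to the Calderón problem, *Math. Ann.* 377 (2020).

[P] *Fractional Calderón problem with a potential*, arXiv:2610.06766.

[R] M. Riesz, Intégrales de Riemann–Liouville et potentiels, *Acta Sci. Math. (Szeged)* 9 (1938).

[Ri] S. Rickman, *Quasiregular Mappings*, Springer, 1993.

[RZ] J. Railo, P. Zimmermann, Counterexamples to uniqueness in the inverse fractional conductivity problem with partial data, *Inverse Probl. Imaging* 17 (2023).

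[S] *Recovering stable kernels from exterior measurements*, arXiv:2606.06427.

[UZ] G. Uhlmann, P. Zimmermann, Fractional Calderón problem with $L^\infty$-conductivities, arXiv:2610.17524.

[V] J. Väisälä, Discrete open mappings on manifolds, *Ann. Acad. Sci. Fenn. Ser. A I* 392 (1966).
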